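\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
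\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Pro-nilfactors and polynomial progressions]
{Pro-nilfactors of the space of polynomial progressions in topological dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a minimal system $(X,T)$, let $X_d$ be its maximal $d$-step pro-nilfactor. Lian and Qiu proved that the maximal $d$-step pro-nilfactor of the space of arithmetic progressions of $X$ is the space of arithmetic progressions of $X_d$. We compute the maximal $d$-step pro-nilfactor of the system generated by a generic point along an arbitrary polynomial pattern, and we study the least $k$ for which this factor is always determined by $X_k$.

We find $k$ for every system of linear forms. It equals $d$ for translation invariant systems, and $d+l-1$ for the orbit closure of $(x,\ldots,x)$ under $T\times T^2\times\cdots\times T^l$. For the progressions $(m+p_1(n),\ldots,m+p_l(n))$ and $d\geq2$, it equals $d$ if the $p_i$ are linear, $2d$ if they are quadratic with a common leading coefficient, and $\infty$ in every other case. In contrast, if the $p_i$ have integer coefficients, the maximal equicontinuous factor is always a factor of $X_1\times X_1$.
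\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}\

A \emph{topological dynamical system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. Actions of $\Z^r$ by homeomorphisms will also be called systems.

Let $(X,T)$ be minimal and let $l\in\N$. The \emph{space of arithmetic progressions} $N_l(X)$ is the orbit closure of a point $(x,\ldots,x)\in X^l$ under the $\Z^2$-action generated by $T\times\cdots\times T$ and $\tau_l=T\times T^2\times\cdots\times T^l$. It does not depend on $x$, and it is minimal by a theorem of Glasner \cite{G94}. The orbit closure of the same point under $\tau_l$ alone is denoted by $L_x^l(X)$.

By the work of Host, Kra and Maass \cite{HKM10}, Shao and Ye \cite{SY12}, and Dong, Donoso, Maass, Shao and Ye \cite{DDMSY13}, the system $X$ has a maximal $d$-step pro-nilfactor $\pi_d:X\to X_d$ for each $d\in\N\cup\{\infty\}$. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} conjectured that the maximal $d$-step pro-nilfactors of $N_l(X)$ and, for generic $x$, of $L_x^l(X)$ are the corresponding spaces of $X_d$. They reduced both problems to $X_\infty$ and settled the first for $d=1$. Lian and Qiu then proved the first statement in full.

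\begin{theorem}[\cite{LQ}]\label{thm:LQ}
If $(X,T)$ is minimal and $d,l\in\N$, then $N_l(X_d)$ is the maximal $d$-step pro-nilfactor of $N_l(X)$.
\end{theorem}

They also disproved the second statement with a $2$-step nilsystem, and they described the pro-nilfactors of $L_x^l(X)$ for almost every point of a nilsystem. The following results are the closest to the present paper.
\begin{itemize}
\item Qiu and Zhao \cite{QZ} proved the analogue of Theorem \ref{thm:LQ} for dynamical cubes. Wu, Xu and Ye \cite{WXY} proved its analogue for the maximal distal factor.
\item Qiu \cite{Q23} proved a saturation theorem along polynomials. Huang, Shao and Ye \cite{HSY} strengthened it, introduced the polynomial versions of $N_l(X)$ and $L_x^l(X)$, and showed that they are pro-nilsystems when $X$ is one.
\item Ouyang, Qiu and Ye \cite{OQY} proved that the polynomial orbit closure of the diagonal of a connected minimal nilsystem is connected, as conjectured in \cite{GKLMRR}. In the present context this is a statement about rational eigenvalues.
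\end{itemize}
These results leave two natural questions.

\begin{ques}\label{ques}
(1) Which factor of $X$ determines the maximal $d$-step pro-nilfactor of $L_x^l(X)$?

(2) What becomes of Theorem \ref{thm:LQ} for other systems of linear forms, and for polynomial progressions?
\end{ques}

\subsection{Polynomial patterns and pro-nilfactors}\

A \emph{pattern} is a tuple $P=(P_1,\ldots,P_l)$ of nonconstant integer-valued polynomials on $\Z^r$ that vanish at $0$. Put $I=\{1,\ldots,l\}\times\Z^r$, and let $\Z^r$ act on $X^I$ by the shifts $\sigma^{\bt}w(i,\bn)=w(i,\bn+\bt)$. For $x\in X$ define
\[
\omega_x=(T^{P_i(\bn)}x)_{(i,\bn)\in I},\qquad
W_x^P(X)=\overline{\{\sigma^{\bt}\omega_x:\bt\in\Z^r\}}.
\]
If $P$ is linear, restriction to $\bn=0$ identifies $W_x^P(X)$ with the orbit closure of $(x,\ldots,x)$ under the maps $T^{P_1(\bt)}\times\cdots\times T^{P_l(\bt)}$. Thus $(m+n,\ldots,m+ln)$ gives $N_l(X)$, and $(n,\ldots,ln)$ gives $L_x^l(X)$. For a factor $Y$ of $X$ we write $W_x^P(Y)$ for the space built from the image of $x$.

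Every minimal nilsystem can be written as $X=G/\Gamma$, where $G=G^0\rtimes\Z$ lies in a simply connected nilpotent group $G^0\rtimes\R$ with Lie algebra $\g=\g^0\oplus\R E$, and $T$ is the translation by $\exp E$. Let $\h$ be the Lie algebra generated by the operators
\[
\partial_j+\partial_jP\otimes F\qquad(1\le j\le r,\ F\in E+\g^0);
\]
see Section \ref{sec:model} for the precise definition. Our first theorem describes the pro-nilfactors for all patterns.

\begin{theorem}\label{thm:general}
Let $(X,T)$ be minimal. There is a residual set $\Omega\subset X$ such that the following hold for every $x\in\Omega$ and every pattern $P$.
\begin{enumerate}
\item The maximal $\infty$-step pro-nilfactor of $W_x^P(X)$ is $W_x^P(X_\infty)$.
\item If $X$ is a nilsystem, then $W_x^P(X)$ is conjugate to a minimal nilsystem on a nilmanifold $H/\Lambda$ that does not depend on $x$. Its maximal $d$-step pro-nilfactor is $H/(\exp(\h_{d+1})\Lambda)$, where $(\h_i)$ is the lower central series of $\h$.
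\end{enumerate}
\end{theorem}

Since $X_\infty$ is an inverse limit of nilsystems, this gives the maximal $d$-step pro-nilfactor $\Nil_d(W_x^P(X))$ for every minimal system. We use it to measure how much of $X$ this factor sees.

\begin{definition}
We say that $X_k$ \emph{determines} $\Nil_d(W_x^P(X))$ if the map onto this factor passes through $W_x^P(X_k)$. Equivalently, $W_x^P(X)$ and $W_x^P(X_k)$ have the same maximal $d$-step pro-nilfactor. Let $\kappa_d(P)$ be the least $k\in\N$ such that this holds for every minimal system $X$ and a residual set of $x\in X$. Put $\kappa_d(P)=\infty$ if there is no such $k$.
\end{definition}

\subsection{Linear patterns and pro-nilfactors}\

For a linear pattern $P$ put $V=P(\R^r)\subset\R^l$, and let $V^j$ be the span of the coordinatewise products of $j$ vectors of $V$. Write $\one=(1,\ldots,1)$.

\begin{theorem}\label{thm:linear}
For every linear pattern $P$ and every $d\in\N$,
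\[
\kappa_d(P)=\min\{k\geq d:\ V+\cdots+V^d\subset V^{d+1}+\cdots+V^{k+1}\}\le d+l-1 .
\]
In particular:
\begin{enumerate}
\item If $\one\in V$, then for every minimal system $X$ and a residual set of $x$, the maximal $d$-step pro-nilfactor of $W_x^P(X)$ is $W_x^P(X_d)$.
\item If $P=(a_1n,\ldots,a_ln)$ with distinct nonzero $a_i$, then $\kappa_d(P)=d+l-1$.
\end{enumerate}
\end{theorem}

Part (1) contains Theorem \ref{thm:LQ}. Part (2) answers Question \ref{ques}(1): the conjecture of \cite{GHSWY} on $L_x^l(X)$ becomes true when $X_d$ is replaced by $X_{d+l-1}$ in the above sense, and no smaller index works.

\subsection{Polynomial progressions and pro-nilfactors}\

A \emph{family} is a tuple $p=(p_1,\ldots,p_l)$ of distinct integer-valued polynomials in one variable that vanish at $0$. We write $m+p$ for the pattern $(m+p_i(n))_i$. For minimal $X$ the system $N^p(X)=W_x^{m+p}(X)$ does not depend on $x$. We call it the \emph{space of polynomial progressions}; it is conjugate to the system $N_\infty(X,\mathcal A)$ of \cite{HSY}. If no $p_i$ is zero, then $p$ is itself a pattern, and $W_x^p(X)$ is the polynomial version of $L_x^l(X)$.

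\begin{theorem}\label{thm:poly}
Let $p$ be a family and let $d\in\N$.
\begin{enumerate}
\item If every $p_i$ has degree at most one, then $\kappa_d(m+p)=d$.
\item If all $p_i$ have degree two and the same leading coefficient, then $\kappa_d(m+p)=2d$.
\item In every other case, $\kappa_d(m+p)=\infty$ for all $d\geq2$.
\item If no $p_i$ is zero, then $\kappa_d(p)=d+l-1$ when all $p_i$ are linear, and $\kappa_d(p)=\infty$ otherwise.
\end{enumerate}
\end{theorem}

So for the progressions $(m,m+n,m+n^2)$, even the $2$-step factor can depend on arbitrarily high layers of $X$, and $X_\infty$ in Theorem \ref{thm:general} cannot be replaced by any $X_k$. The equicontinuous factor behaves much better.

\begin{theorem}\label{thm:eig}
Let $(X,T)$ be minimal and let $p$ be a family with integer coefficients. If $(\theta_1,\theta_2)$ is an eigenvalue of $N^p(X)$, then $\theta_1$ and $\theta_2$ are eigenvalues of $X$. Hence the maximal equicontinuous factor of $N^p(X)$ is a factor of $X_1\times X_1$ with the product action of $\Z^2$. It equals $X_1\times X_1$ if the family contains $0$ and $n$.
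\end{theorem}

\begin{cor}\label{cor}
Let $p_1,\ldots,p_l\in\Z[n]$ vanish at $0$.
\begin{enumerate}
\item Let $(X,T)$ and $(Y,S)$ be minimal systems with no common nonzero eigenvalue. For all $y\in Y$ and all nonempty open sets $U\subset X$ and $O\subset Y$, the set
\[
\{n\in\Z:\ T^{-p_1(n)}U\cap\cdots\cap T^{-p_l(n)}U\neq\emptyset,\ S^ny\in O\}
\]
is syndetic.
\item Let $(X,\mu,T)$ be an invertible ergodic system, let $f_1,\ldots,f_l\in L^\infty(\mu)$, and suppose that $\theta\in\T$ is not an eigenvalue of $(X,\mu,T)$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N e^{-2\pi in\theta}\int\prod_{j=1}^l f_j(T^{p_j(n)}x)\,d\mu(x)=0 .
\]
\end{enumerate}
\end{cor}

For linear polynomials, (1) is due to Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite[Theorem B]{GKLMRR}, and (2) is due to Moreira and Richter \cite{MR}, who asked about polynomial iterates. The polynomial results of \cite{OQY} concern finite cyclic $Y$ and rational $\theta$.

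We do not determine $\kappa_1(m+p)$ for every family in case (3) of Theorem \ref{thm:poly}, nor $\kappa_d$ for all nonlinear patterns in several variables. Theorem \ref{thm:general} does apply to all of them.

Several ingredients come from earlier work. The scheme of reducing to nilsystems and computing a lower central series is that of \cite{GHSWY,LQ}. Using the shift to linearize polynomial orbits goes back to \cite{L05,HK18,HSY}. For linear patterns, $\h$ leads to the Hall--Petresco groups and to Leibman's groups \cite{L10a}. Our operators are logarithmic derivatives of interpolated orbits, which are also used in \cite{OQY}. Here we take them as generators for all $F\in E+\g^0$ at once, and minimality then follows without induction on the step.

\medskip

Section 2 contains the preliminaries. Theorems \ref{thm:general} and \ref{thm:linear} are proved in Section 3. Section 4 contains the examples and the proofs of Theorem \ref{thm:poly}, Theorem \ref{thm:eig} and Corollary \ref{cor}.

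\section{Preliminaries}

\subsection{Topological dynamical systems}\

Let $(W,\sigma)$ be a $\Z^r$-system and let $\T=\R/\Z$. A point $\theta\in\T^r$ is an \emph{eigenvalue} of $W$ if some continuous $f:W\to\T$ satisfies $f(\sigma^{\bt}w)=f(w)+\bt\cdot\theta$. A set is \emph{residual} if it contains a dense $G_\delta$ set. Under a factor map between minimal systems, nonempty open sets have images with nonempty interior, so residual sets have residual preimages. If the map is almost one-to-one, residual sets also have residual images.

\subsection{Regional proximality of higher order}\

Let $\mathbf Q^{[d+1]}(W)$ be the closure of the set of tuples $(\sigma^{\epsilon\cdot\mathbf h}w)_{\epsilon\in\{0,1\}^{d+1}}$, where $w\in W$ and $\mathbf h\in(\Z^r)^{d+1}$. When $W$ is minimal, the regionally proximal relation of order $d$ satisfies
\begin{equation}\label{eq:RP}
(w',w)\in\RP^{[d]}(W)\iff(w',w,\ldots,w)\in\mathbf Q^{[d+1]}(W).
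\end{equation}
It is a closed invariant equivalence relation containing the proximal pairs \cite{SY12,GGY18}. Put $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$. For $d\in\N\cup\{\infty\}$, a minimal system is a \emph{$d$-step pro-nilsystem} if $\RP^{[d]}$ is trivial, and $W/\RP^{[d]}$ is the maximal factor of $W$ of this kind. For a minimal system $(X,T)$, the factor $X_d$ is an inverse limit of minimal $d$-step nilsystems \cite{HKM10}, and $X_\infty$ is an inverse limit of minimal nilsystems \cite{DDMSY13}.

A transitive system $W$ also has a maximal $d$-step pro-nilfactor $\Nil_d(W)$. Indeed, countably many of its $d$-step pro-nilfactors separate the same points as all of them. The image of $W$ in their product is transitive and distal, hence minimal, and it has trivial $\RP^{[d]}$.

Finally, \eqref{eq:RP} and compactness give the following fact.

\begin{lemma}\label{lem:inverse}
Let $W$ be an inverse limit of minimal systems $W_j$. A pair lies in $\RP^{[d]}(W)$ if and only if its image lies in $\RP^{[d]}(W_j)$ for every $j$.
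\end{lemma}

\subsection{Nilpotent Lie groups and nilsystems}\label{sec:nil}\

We use Mal'cev's theory as presented in \cite[Chapter 5]{CG90} and \cite[Chapter II]{R72}. Let $\widehat G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$ and lower central series $(\g_i)$. A lattice $\Gamma$ gives $\g$ the rational structure $\spn_{\mathbb Q}\log\Gamma$. A discrete subgroup is a lattice if and only if it lies in no proper connected subgroup. A \emph{horizontal character} is a Lie algebra homomorphism $\eta:\g\to\R$ with $\eta(\log\Gamma)\subset\Z$.

Let $\varepsilon:\widehat G\to\R^r$ be a surjective homomorphism with $\varepsilon(\Gamma)\subset\Z^r$. We denote its differential by the same letter. Put
\[
G=\varepsilon^{-1}(\Z^r),\qquad G^0=\ker\varepsilon=\exp\g^0,\qquad \g_i^0=\g_i\cap\g^0 .
\]
Let $E_1,\ldots,E_r\in\g$ commute, and suppose that $\varepsilon(E_j)$ is the $j$th basis vector $\mathbf e_j$. Let $\Z^r$ act on $G/\Gamma$ through the translations by the $\exp E_j$.

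\begin{theorem}\label{thm:nil}
In this setting:
\begin{enumerate}
\item $G/\Gamma$ is minimal if and only if every horizontal character $\eta$ with $\eta(E_1),\ldots,\eta(E_r)\in\Z$ vanishes on $\g^0$.
\item If $G/\Gamma$ is minimal, its maximal $d$-step pro-nilfactor is $G/(G_{d+1}\Gamma)$, where $G_{d+1}=\exp\g_{d+1}$. Its eigenvalues are the points $(\eta(E_j))_j\bmod\Z^r$ with $\eta$ a horizontal character.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ is generated by $G^0$ and the commuting elements $\exp E_j$. So for $i\geq2$ the $i$th term $G_i$ of its lower central series is path connected. It contains the $i$th term for $\Gamma$, which is cocompact in $\exp\g_i$. Hence $G_i=\exp\g_i$.

By \cite[Theorems 2.17 and 2.19]{L05}, $G/\Gamma$ is minimal if and only if $G/(G_2\Gamma)$ is. By \cite[Theorem 1.2]{QZ}, in the minimal case the maximal $d$-step pro-nilfactor is $G/(G_{d+1}\Gamma)$. It remains to note that every character of $G/(G_2\Gamma)$ extends to the torus $\widehat G/(G_2\Gamma)$.
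\end{proof}

Every minimal nilsystem $(X,T)$ has such a presentation with $r=1$. To see this, write $X$ as a quotient of a group generated by its simply connected identity component $G^0$ and the element $a$ defining $T$; see \cite{L05} or \cite[Section 3.1]{LQ}. Pass to the covering group $G=G^0\rtimes\Z$. Conjugation by $a$ is unipotent, so $G$ embeds in a nilpotent group $\widehat G=G^0\rtimes\R$. For such a presentation we always write
\[
a=\exp E,\qquad \fa=E+\g^0=\{F\in\g:\varepsilon(F)=1\},\qquad \varepsilon(\Gamma)=q\Z\quad(q\in\N).
\]
The affine hyperplane $\fa$ is rational, and it spans $\g$.

\begin{remark}\label{rem:exist}
Every nilpotent Lie algebra $\g=\R D\ltimes\g^0$ with rational structure constants in an adapted basis comes from a minimal nilsystem. Put $\varepsilon(D)=1$, take a lattice for this rational structure with $\varepsilon(\Gamma)\subset\Z$, and choose $E\in D+\g^0$ outside all proper rational subspaces. If $\eta$ is a horizontal character with $\eta(E)\in\Z$, then the rational functional $\eta-\eta(E)\varepsilon$ kills $E$, so it is zero. Now apply Theorem \ref{thm:nil}(1).
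\end{remark}

\subsection{Saturation}\

\begin{theorem}[{\cite[Theorem B]{Q23}}]\label{thm:Qiu}
Let $(X,T)$ be minimal. There are minimal systems $X^*$ and $X^*_\infty$, almost one-to-one factor maps $\varsigma:X^*\to X$ and $\tau:X_\infty^*\to X_\infty$, and an open factor map $\pi^*:X^*\to X_\infty^*$ with $\tau\pi^*=\pi_\infty\varsigma$ that has the following property. If $O_0,\ldots,O_j\subset X^*$ are open with $\bigcap_i\pi^*(O_i)\neq\emptyset$, and $p_1,\ldots,p_j\in\Z[n]$ are distinct, nonconstant and vanish at $0$, then $O_0\cap\bigcap_{i=1}^jT^{-p_i(n)}O_i\neq\emptyset$ for some $n\in\Z$.
\end{theorem}

We need a pointwise version in several variables. For one variable, compare \cite[Section 3]{HSY}.

\begin{lemma}\label{lem:sat}
There is a residual set $\Omega^*\subset X^*$ with the following property. Let $x\in\Omega^*$, and let $f_1,\ldots,f_j$ be integer-valued polynomials on some $\Z^s$ such that all $f_i$ and all $f_i-f_{i'}$ with $i\neq i'$ are nonconstant. Then
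\[
C=\overline{\{(T^{f_1(\bt)}x,\ldots,T^{f_j(\bt)}x):\bt\in\Z^s\}}
\]
is a union of fibres of $\pi^*\times\cdots\times\pi^*$.
\end{lemma}

\begin{proof}
Take $p_1,\ldots,p_j$ as in Theorem \ref{thm:Qiu} and $O_1,\ldots,O_j$ from a countable base of $X^*$. The sets
\[
O=\bigcap_i(\pi^*)^{-1}\pi^*(O_i),\qquad O'=\bigcup_n\bigcap_iT^{-p_i(n)}O_i
\]
are open, and the theorem says that $O\subset\overline{O'}$. So $O\setminus O'$ is nowhere dense. Let $\Omega^*$ be the complement of the union of these countably many sets. For $x\in\Omega^*$, the closure of $\{(T^{p_i(n)}x)_i:n\in\Z\}$ contains the fibre through $(x,\ldots,x)$.

Now fix $\bt\in\Z^s$. Choose $\mathbf v\in\Z^s$ outside the zero sets of the top homogeneous parts of all $f_i$ and $f_i-f_{i'}$, and divisible by the denominators of all coefficients. The polynomials $p_i(n)=f_i(\bt+n\mathbf v)-f_i(\bt)$ are then as in Theorem \ref{thm:Qiu}. Hence $C$ contains the fibre through $(T^{f_i(\bt)}x)_i$. Thus $C$ contains the fibres over a dense subset of its image. Since $\pi^*$ is open, it contains the fibres over the whole image.
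\end{proof}

\section{Polynomial patterns in topological dynamical systems}

We first realize $W_x^P(X)$ as a nilsystem when $X$ is one. We then pass to general minimal systems and treat linear patterns.

\subsection{Generic points of nilsystems}\

Let $X=G/\Gamma$ be a minimal nilsystem, presented as in Section \ref{sec:nil}. For $g\in G$ put $E_g=\Ad(g^{-1})E\in\fa$. We call $x=g\Gamma$ \emph{generic} if no nonzero rational functional on $\g$ vanishes at $E_g$. This does not depend on the choice of $g$.

\begin{lemma}\label{lem:generic}
The generic points form a residual set of full Haar measure.
\end{lemma}

\begin{proof}
Let $\ell\neq0$ be a rational functional. It suffices to show that the polynomial $g\mapsto\ell(E_g)$ does not vanish identically on any component of $G$. Suppose that it does. It is invariant under left multiplication by $\exp(\R E)$, so it vanishes on $\widehat G$. Therefore $E$ lies in the proper ideal $\mathfrak k=\bigcap_{g\in\widehat G}\Ad(g)\ker\ell$.

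Since $\Gamma$ is Zariski dense, the intersection may be taken over $\Gamma$, so $\mathfrak k$ is rational. Since $\g$ is nilpotent, $\mathfrak k+\g_2\neq\g$. Hence some horizontal character $\eta\neq0$ vanishes on $\mathfrak k$, and in particular at $E$. By Theorem \ref{thm:nil}(1) it also vanishes on $\g^0$, a contradiction.
\end{proof}

\subsection{Polynomial patterns in nilmanifolds}\label{sec:model}\

Let $P$ be a pattern of degree $\delta$. Let $R=\R[n_1,\ldots,n_r]^l$ with coordinatewise operations. We regard its elements as functions on $I$, and we write $R_{\le j}$ for those of degree at most $j$. Consider the Lie algebra
\[
\mathfrak l=\Big(\sum_{i\geq1}R_{\le i\delta}\otimes\g_i\Big)\rtimes\spn(\partial_1,\ldots,\partial_r),
\]
in which the $\partial_j$ commute and
\[
[u\otimes z,u'\otimes z']=uu'\otimes[z,z'],\qquad[\partial_j,u\otimes z]=\partial_ju\otimes z .
\]
It is finite-dimensional and nilpotent. The corresponding simply connected group consists of pairs $(f,\bt)$, where $\bt\in\R^r$ and $f$ is a $\widehat G$-valued polynomial map with $\log f\in\sum_iR_{\le i\delta}\otimes\g_i$. The product is
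\[
(f,\bt)(f',\bt')=(f\cdot f'(\cdot+\bt),\ \bt+\bt').
\]
For $F\in\fa$ put
\[
\nabla_j^F=\partial_j+\partial_jP\otimes F=\Ad(\exp(-P\otimes F))\,\partial_j .
\]
For fixed $F$ these elements commute, and
\begin{equation}\label{eq:exp}
\exp\Big(\sum_jt_j\nabla_j^F\Big)=\Big(\exp\big((P(\cdot+\bt)-P)\otimes F\big),\ \bt\Big).
\end{equation}

Let $\h\subset\mathfrak l$ be generated by all $\nabla_j^F$, and put $\h^0=\h\cap(R\otimes\g)$. Then $\h=\h^0\oplus\spn_j\nabla_j^E$, and $\h^0$ is the smallest subalgebra of $R\otimes\g^0$ that contains every $\partial_jP\otimes\g^0$ and is invariant under every $\ad\nabla_j^E$. In particular
\begin{equation}\label{eq:h0}
\h^0=\sum_j\partial_jP\otimes\g^0+\h_2 .
\end{equation}
Define
\[
H=\{(f,\bt)\in\exp\h:\bt\in\Z^r\},\qquad\Lambda=\{(f,\bt)\in H:f(I)\subset\Gamma\}.
\]
By \eqref{eq:exp}, every $(f,\bt)\in H$ satisfies $\varepsilon\circ f=P(\cdot+\bt)-P$. So $f(I)\subset G$.

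\begin{lemma}\label{lem:lattice}
$\Lambda$ is a lattice in $\exp\h$. If $\eta$ is a horizontal character of $\h$, then the linear functionals $\eta_j$ on $\g$ defined by $\eta_j(F)=\eta(\nabla_j^F)$ for $F\in\fa$ are rational.
\end{lemma}

\begin{proof}
The subgroup $\Lambda$ is discrete, because a polynomial of bounded degree is determined by finitely many of its values on $I$. Let $F\in\fa$ be rational, and choose $M\in\N$ with $\exp(MF)\in\Gamma$. For a suitable $M'\in\N$, all values of $P(\cdot+M'\mathbf e_j)-P$ on $I$ are divisible by $M$. Then $\exp(M'\nabla_j^F)\in\Lambda$ by \eqref{eq:exp}.

The elements $\nabla_j^F$ with $F$ rational generate $\h$. So $\Lambda$ lies in no proper connected subgroup of $\exp\h$, and it is a lattice. Moreover $M'\eta_j(F)\in\Z$, which gives the second assertion.
\end{proof}

\begin{theorem}\label{thm:model}
Let $x=g\Gamma$ be generic. The translations by $\exp\nabla_j^{E_g}$, $1\le j\le r$, act minimally on $H/\Lambda$, and
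\[
\Phi\big((f,\bt)\Lambda\big)=\big(a^{P_i(\bn)}g\,f(i,\bn)\Gamma\big)_{(i,\bn)\in I}
\]
is a conjugacy onto $W_x^P(X)$. Consequently $\Nil_d(W_x^P(X))=H/(H_{d+1}\Lambda)$, where $H_{d+1}=\exp\h_{d+1}$.
\end{theorem}

\begin{proof}
We are in the setting of Theorem \ref{thm:nil}, with the homomorphism $(f,\bt)\mapsto\bt$. Let $\eta$ be a horizontal character of $\h$ with $\eta(\nabla_j^{E_g})=\eta_j(E_g)\in\Z$ for all $j$. The functional $\eta_j-\eta_j(E_g)\varepsilon$ is rational by Lemma \ref{lem:lattice}, and it vanishes at $E_g$. As $x$ is generic, it is zero. Hence $\eta(\partial_jP\otimes z)=\eta_j(z)=0$ for $z\in\g^0$. By \eqref{eq:h0}, $\eta$ vanishes on $\h^0$. So the action is minimal.

Next,
\begin{equation}\label{eq:quot}
(f,\bt)^{-1}(f',\bt')=\big((f^{-1}f')(\cdot-\bt),\ \bt'-\bt\big).
\end{equation}
This shows that $\Phi$ is well defined and injective. It is continuous, and it sends $\Lambda$ to $\omega_x$. For $\mathbf s\in\Z^r$, formula \eqref{eq:exp} gives
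\[
\exp\Big(\sum_js_j\nabla_j^{E_g}\Big)(f,\bt)=\big(g^{-1}a^{P(\cdot+\mathbf s)-P}g\,f(\cdot+\mathbf s),\ \mathbf s+\bt\big).
\]
The image of this coset under $\Phi$ is $\sigma^{\mathbf s}\Phi((f,\bt)\Lambda)$. So $\Phi$ is equivariant, and by minimality its image is $W_x^P(X)$. The last assertion is Theorem \ref{thm:nil}(2).
\end{proof}

\begin{remark}
If $X$ is connected, there is $\gamma\in\Gamma$ with $\varepsilon(\gamma)=1$. Taking $F=\log\gamma$ in \eqref{eq:exp} shows that $\Lambda$ maps onto $\Z^r$, so $H/\Lambda$ is connected. For the pattern $m+p$ this recovers the connectedness theorem of \cite{OQY}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}\

Part (2) follows from Lemma \ref{lem:generic} and Theorem \ref{thm:model}. We prove part (1).

Write $X_\infty$ as an inverse limit of minimal nilsystems $Y_j$, and use the notation of Theorem \ref{thm:Qiu}. Consider the points $x^*\in\Omega^*$ such that $\tau\pi^*x^*$ has a single preimage under $\tau$ and has a generic image in every $Y_j$. They form a residual set. Its image $\Omega$ under $\varsigma$ is residual in $X$.

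Fix such a point $x^*$, and put $x=\varsigma x^*$ and $W^*=W_{x^*}^P(X^*)$. The system $W_x^P(X_\infty)$ is the inverse limit of the minimal nilsystems $W_x^P(Y_j)$. So it is a minimal $\infty$-step pro-nilsystem.

\medskip

\noindent{\bf Claim:} If $w,w'\in W^*$ have the same image in $W_{x^*}^P(X_\infty^*)$, then $(w',w,\ldots,w)\in\mathbf Q^{[d+1]}(W^*)$ for every $d\in\N$.

\begin{proof}[Proof of Claim]
Call $(i,\bn),(i',\bn')\in I$ equivalent if $P_i(\cdot+\bn)-P_{i'}(\cdot+\bn')$ is a constant $c$. In that case every $v\in W^*$ satisfies $v(i,\bn)=T^cv(i',\bn')$. So restriction to a set $J$ of representatives embeds $W^*$ in $(X^*)^J$.

Let $K\subset\mathbf Q^{[d+1]}(W^*)$ be the closure of the set of tuples $(\sigma^{\bt+\epsilon\cdot\mathbf h}\omega_{x^*})_\epsilon$. Taking $\mathbf h=0$ shows that $(w,\ldots,w)\in K$. For a finite set $J_0\subset J$, consider the polynomials
\[
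(\bt,\mathbf h)\mapsto P_i(\bn+\bt+\epsilon\cdot\mathbf h),\qquad(i,\bn)\in J_0,\ \epsilon\in\{0,1\}^{d+1}.
\]
They are nonconstant, and so are their differences. For equal $\epsilon$ this follows from the choice of $J$. For distinct $\epsilon$, exactly one of the two polynomials depends on some block $\mathbf h_j$.

By Lemma \ref{lem:sat}, the projection of $K$ to the coordinates in $J_0$ is a union of fibres. So it contains the projection of $(w',w,\ldots,w)$. Since $J_0$ is arbitrary and $K$ is compact, $(w',w,\ldots,w)\in K$.
\end{proof}

Let $Z$ be an $\infty$-step pro-nilfactor of $W_x^P(X)$, and hence of $W^*$. By the Claim and \eqref{eq:RP}, the map $W^*\to Z$ passes through $W_{x^*}^P(X_\infty^*)$.

The base point of the minimal system $W_x^P(X_\infty)$ has a single preimage in $W_{x^*}^P(X^*_\infty)$. Every point of $W_x^P(X_\infty)$ can be shifted arbitrarily close to the base point, so any two of its preimages are proximal. As $Z$ is distal, the map $W^*\to Z$ passes through $W_x^P(X_\infty)$. Since $W^*\to W_x^P(X)$ is onto, the same holds for $W_x^P(X)\to Z$. This proves (1). \qed

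\subsection{A criterion for nilsystems}\

For a minimal nilsystem and $k\in\N$, put $\h^{(k)}=\h\cap(R\otimes\g_{k+1})$. We say that $\h$ is \emph{split} if
\[
\h^0=\sum_{i\geq1}U_i\otimes\g_i^0
\]
for some subspaces $U_1\subset U_2\subset\cdots$ of $R$. In that case $\h^{(k)}=\sum_{i>k}U_i\otimes\g_i$.

\begin{prop}\label{prop:crit}
Let $P$ be a pattern and let $d,k\in\N$.
\begin{enumerate}
\item If $\h^{(k)}\not\subset\h_{d+1}$ for some minimal nilsystem, then $\kappa_d(P)>k$.
\item If $\h$ is split and $\h^{(k)}\subset\h_{d+1}$ for every minimal nilsystem, then $\kappa_d(P)\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a minimal nilsystem and let $x$ be generic. We identify $W_x^P(X)$ with $H/\Lambda$. By \eqref{eq:quot} and Theorem \ref{thm:nil}(2), the points $h\Lambda$ and $h'\Lambda$ have the same image in $W_x^P(X_k)$ if and only if $h^{-1}h'$ belongs to the group
\[
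K=\{(f,\bt)\in H:f(I)\subset G_{k+1}\Gamma\}.
\]
So $X_k$ determines $\Nil_d(W_x^P(X))$ if and only if $K\subset H_{d+1}\Lambda$.

(1) The group $K$ contains the connected group $\exp\h^{(k)}$, and $H_{d+1}$ is the identity component of $H_{d+1}\Lambda$. So if $\h^{(k)}\not\subset\h_{d+1}$, then at every generic point $X_k$ fails to determine $\Nil_d(W_x^P(X))$. The same is then true of $X_1,\ldots,X_{k-1}$.

(2) We first show that $K=\Lambda\exp\h^{(k)}$ when $\h$ is split. Let $(f,\bt)\in K$. Then $P(\cdot+\bt)-P=\varepsilon\circ f$ takes values in $q\Z$. Choose $\gamma\in\Gamma$ with $\varepsilon(\gamma)=q$. The element \eqref{eq:exp} with $F=q^{-1}\log\gamma$ lies in $\Lambda$. Multiplying by its inverse, we may assume that $\bt=0$. Now $f\in\exp\h^0$ takes values in $G_{k+1}\Gamma^0$, where $\Gamma^0=\Gamma\cap G^0$.

Choose a strong Mal'cev basis $z_1,\ldots,z_N$ of $\g^0$ for the lattice $\Gamma^0$ that passes through the ideals $\g_i^0$. Let $i(b)$ be the largest $i$ with $z_b\in\g^0_i$. Then $\h^0=\bigoplus_bU_{i(b)}\otimes z_b$, and the tails of this sum are ideals of $\h^0$. Hence
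\[
f=\exp(u_1\otimes z_1)\cdots\exp(u_N\otimes z_N),\qquad u_b\in U_{i(b)}.
\]
Since $f(I)\subset G_{k+1}\Gamma^0$, the function $u_b$ is integer-valued on $I$ whenever $i(b)\le k$. These factors come first and lie in $\Lambda$. The remaining factors lie in $\exp\h^{(k)}$. So $K=\Lambda\exp\h^{(k)}$, and the hypothesis gives $K\subset H_{d+1}\Lambda$.

Now let $X$ be any minimal system, and take $Y_j$ and $x\in\Omega$ as in Section \ref{sec:proofgeneral}. Let $w,w'\in W_x^P(X_\infty)$ have the same image in $W_x^P(X_k)$. The maximal $k$-step pro-nilfactor of $Y_j$ is a factor of $X_k$. So by the nilsystem case, the image of $(w,w')$ lies in $\RP^{[d]}(W_x^P(Y_j))$ for every $j$. By Lemma \ref{lem:inverse}, $(w,w')\in\RP^{[d]}(W_x^P(X_\infty))$. Finally $\Nil_d(W_x^P(X))=\Nil_d(W_x^P(X_\infty))$ by Theorem \ref{thm:general}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\

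Let $k_0$ denote the minimum in the statement. We first check that it is at most $d+l-1$. Let $v\in V$ and $i\le d$. Choose a polynomial $\phi$ of degree less than $l$ with $\phi(c)=c^{i-d-1}$ at every nonzero coordinate $c$ of $v$. Then
\[
v^i=v^{d+1}\phi(v)\in V^{d+1}+\cdots+V^{d+l}.
\]
The powers $v^i$ span $V^i$, so the bound follows.

The derivatives $v_j=\partial_jP$ are constant and span $V$. For $i\geq2$,
\[
[\nabla_{j_1}^{F_1},[\ldots,\nabla_{j_i}^{F_i}]]=v_{j_1}\cdots v_{j_i}\otimes[F_1,[\ldots,F_i]] .
\]
Since $\fa$ spans $\g$, these brackets span $V^i\otimes\g_i$. Therefore
\[
\h^0=\sum_{i\geq1}(V+\cdots+V^i)\otimes\g_i^0,\qquad
\h_{d+1}=\sum_{i>d}(V^{d+1}+\cdots+V^i)\otimes\g_i .
\]
So $\h$ is split. Compare coefficients in a basis adapted to the filtration. We find that $\h^{(k)}\subset\h_{d+1}$ if and only if
\[
V+\cdots+V^i\subset V^{d+1}+\cdots+V^i\qquad\text{for every $i>k$ with $\g_i\neq0$},
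\]
where the right side is zero for $i\le d$. This holds for $k\geq k_0$. For $k<k_0$ it fails at $i=k+1$ whenever $\g_{k+1}\neq0$. By Proposition \ref{prop:crit} and Remark \ref{rem:exist}, $\kappa_d(P)=k_0$.

If $\one\in V$, the spaces $V^i$ increase, so $k_0=d$. For linear $P$ the system $W_x^P(X_d)$ is an inverse limit of orbit closures of commuting translations on $d$-step nilmanifolds. So it is a $d$-step pro-nilsystem, and (1) follows.

In case (2), $V=\R v$ with $v=(a_1,\ldots,a_l)$. The vectors $v^d,\ldots,v^{d+l-1}$ are linearly independent by Vandermonde's determinant. Hence $k_0=d+l-1$. \qed

\section{Polynomial progressions in nilsystems}

Fix a family $p$ and put $S=\R[n]^l$. For the pattern $m+p$ the generators of $\h$ are
\[
\nabla_1^F=\partial_m+\one\otimes F,\qquad\nabla_2^F=\partial_n+p'\otimes F\qquad(F\in\fa),
\]
and $\h^0\subset S\otimes\g^0$. We will use that $\g_{i+1}$ is spanned by the brackets $[F,z]$ with $F\in\fa$ and $z\in\g_i^0$. For $i=1$ this holds because $\g^0$ has codimension one.

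\subsection{Quadratic progressions}\

\begin{prop}\label{prop:quad}
Suppose that $y=p'$ satisfies $y'=c\one$ with $c\neq0$. Then for the pattern $m+p$ and every minimal nilsystem, $\h$ is split with $U_i=\spn(\one,y,\ldots,y^i)$, and $\h^{(2d)}\subset\h_{d+1}$.
\end{prop}

\begin{proof}
The space $\sum_iU_i\otimes\g_i^0$ is a subalgebra. It contains $\one\otimes\g^0$ and $y\otimes\g^0$, and it is invariant under $\ad\nabla_1^E$ and $\ad\nabla_2^E$. So it contains $\h^0$. Conversely, we show by induction on $i$ that
\begin{equation}\label{eq:quad}
y^b\otimes\g_i^0\subset\h_{i-\lfloor b/2\rfloor}\qquad(0\le b\le i).
\end{equation}
This is clear for $i=1$. Assume it for $i$, and let $F\in\fa$ and $z\in\g_i^0$. For $b\le i$,
\[
y^b\otimes[F,z]=[\nabla_1^F,y^b\otimes z]\in\h_{i+1-\lfloor b/2\rfloor}.
\]
For $b=i+1$,
\[
y^{i+1}\otimes[F,z]=[\nabla_2^F,y^i\otimes z]-ci\,y^{i-1}\otimes z\in\h_{i+1-\lfloor i/2\rfloor}+\h_{i-\lfloor(i-1)/2\rfloor}.
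\]
Both summands lie in $\h_{i+1-\lfloor(i+1)/2\rfloor}$. This proves \eqref{eq:quad}, and so $\h$ is split. If $i>2d$ and $b\le i$, then $i-\lfloor b/2\rfloor\geq d+1$. Hence $\h^{(2d)}\subset\h_{d+1}$.
\end{proof}

\subsection{The examples}\label{sec:examples}\

Assume now that $\delta=\max_i\deg p_i\geq2$. On $S[\lambda]$ consider the operator $\nabla=\partial_n+\lambda p'$. It commutes with $\lambda$, and $\nabla\one=\lambda p'$. Let $Y\neq0$ be the part of $p'$ of degree $\delta-1$, and put $\nabla_0=\partial_n+\lambda Y$.

Give $\lambda^an^b$ the \emph{weight} $\delta a-b$. Then $\nabla_0$ raises weights by exactly one, and $\nabla-\nabla_0$ raises them by at least two. In the polynomial ring $\R[\lambda,\xi]$, give $\lambda^a\xi^b$ the weight $\delta a+b$.

\begin{lemma}\label{lem:weight}
Let $0\neq\phi\in\R[\lambda,\xi]$, and let $\phi_0$ be its homogeneous part of lowest weight $e$. Then
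\[
\phi(\lambda,\nabla)\one=\phi_0(\lambda,\nabla_0)\one+(\text{terms of weight}>e).
\]
The first term is nonzero and homogeneous of weight $e$. It has degree at most $e$ in $\lambda$, and degree exactly $(\delta-1)\deg_\xi\phi_0$ in $n$.
\end{lemma}

\begin{proof}
The assertions on weights follow from the preceding remarks. The rest follows because $\nabla_0^b\one$ equals $\lambda^bY^b$ plus terms of lower degree in both $\lambda$ and $n$.
\end{proof}

For $s\in\N$ put $A=\R[\lambda]/(\lambda^s)$. We use two kinds of nilpotent Lie algebras, each of the form $\R D\ltimes\g^0$. Both come from minimal nilsystems by Remark \ref{rem:exist}.

\medskip

\noindent{\bf Type I.} Here $\g^0=A\sw$ is abelian, and $[D,f\sw]=\lambda f\sw$ for $f\in A$.

\medskip

\noindent{\bf Type II.} Fix $k\in\N$. Here $\g^0=A\su\oplus\R\sv\oplus A\sw$ and
\[
[D,f\su]=\lambda f\su,\qquad[D,f\sw]=\lambda f\sw,\qquad[f\su,\sv]=\lambda^kf\sw\qquad(f\in A).
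\]
All brackets not implied by these are zero. The Jacobi identity holds because $\ad D$ and $\ad\sv$ are commuting operators on the abelian ideal $A\su\oplus A\sw$.

\medskip

In both types $\lambda^j\sw\in\g_{j+1}$. On $S\otimes A\sw=(S[\lambda]/(\lambda^s))\sw$, the operators $\ad\nabla_1^F$ and $\ad\nabla_2^F$ act as $\lambda$ and $\nabla$. Put
\[
M=\R[\lambda,\nabla]\one+\R[\lambda,\nabla]p'\subset S[\lambda],
\]
and let $\mathfrak m$ be the ideal $(\lambda,\nabla)$ of $\R[\lambda,\nabla]$. Since $\lambda p'=\nabla\one$, we have
\begin{equation}\label{eq:M}
\lambda M=\mathfrak m\one .
\end{equation}

\subsection{Proof of Theorem \ref{thm:poly}}\

Part (1) and the linear case of part (4) follow from Theorem \ref{thm:linear}. In the remaining cases $\delta\geq2$, and we apply Proposition \ref{prop:crit}.

\begin{proof}[Proof of {\rm(2)}]
Proposition \ref{prop:quad} gives $\kappa_d(m+p)\le2d$. For the lower bound, take $\g$ of type I with $s=2d$. Then $\h^0=M\sw$ and $\h_{d+1}=\mathfrak m^dM\sw$. By Proposition \ref{prop:quad}, the element $\zeta=y^{2d}\lambda^{2d-1}\sw$ lies in $\h^{(2d-1)}$.

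Suppose that $\zeta\in\h_{d+1}$. By \eqref{eq:M} there is $\phi\in(\lambda,\xi)^{d+1}$ with
\[
(\lambda y)^{2d}\equiv\phi(\lambda,\nabla)\one\pmod{\lambda^{2d+1}}.
\]
This takes place in the polynomial ring $\R[y,\lambda]$, on which $\nabla=c\partial_y+\lambda y$. Grade this ring by giving $\lambda$ degree $2$ and $y$ degree $-1$. Then $\lambda^a\nabla^b\one$ is homogeneous of degree $2a+b$, and it involves powers of $\lambda$ up to $a+b$ only.

Take the parts of degree $2d$. The congruence becomes an equality, involving only monomials of $\phi$ with $2a+b=2d$ and $a+b>d$. All of these have $b>0$. So $(\lambda y)^{2d}=\nabla f$ for some $f\in\R[y,\lambda]$. Setting $\lambda=-c$ gives
\[
c^{2d}y^{2d}=c(\partial_yf-yf).
\]
Against $e^{-y^2/2}\,dy$, the left side has positive integral and the right side has integral zero. This contradiction shows that $\kappa_d(m+p)>2d-1$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
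Fix $k\in\N$, and take $\g$ of type II with $s=\delta k+1$. The element
\[
\zeta=[p'\otimes\su,p'\otimes\sv]=\lambda^k(p')^2\sw
\]
lies in $\h^{(k)}$. Since $\h_{d+1}\subset\h_3$ for $d\geq2$, it suffices to show that $\zeta\notin\h_3$.

Let $\mathfrak k$ be the subalgebra generated by $\nabla_1^D$, $\nabla_2^D$ and the elements $\one\otimes z$ and $p'\otimes z$ with $z\in A\su\oplus\R\sv$. The space $M\sw$ is an ideal of $\h$, and it contains the remaining generators $\one\otimes z$ and $p'\otimes z$ with $z\in A\sw$. So $\h=\mathfrak k+M\sw$ and
\[
\h_3\subset\mathfrak k_3+M\sw .
\]
Extend the weights to $(S\otimes\g)\rtimes\spn(\partial_m,\partial_n)$ by giving $D,\su,\sv,\partial_m$ the weight $\delta$, giving $\partial_n$ the weight $1$, and giving $\sw$ the weight $\delta(2-k)$. This is a Lie algebra grading. Each generator of $\mathfrak k$ is a sum of terms of weight at least $1$. So each element of $\mathfrak k_3$ is a sum of terms of weight at least $3$.

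Suppose that $\zeta\in\h_3$. Then for some $\mu\in M$, the element $\zeta-\mu\sw$ has only terms of weight at least $3$. Take the coefficient of $\sw$, multiply by $\lambda$, and use \eqref{eq:M}. With $e=\delta(k-1)+2$, we obtain $\phi\in\R[\lambda,\xi]$ such that
\[
\phi(\lambda,\nabla)\one\equiv\lambda^{k+1}Y^2
\]
modulo $\lambda^{s+1}$ and terms of weight greater than $e$.

The right side has weight $e$, and it is nonzero modulo $\lambda^{s+1}$. So $\phi\neq0$, and its lowest weight is at most $e\le s$. By Lemma \ref{lem:weight}, the term $\phi_0(\lambda,\nabla_0)\one$ is nonzero and is unaffected by reduction modulo $\lambda^{s+1}$. Hence the lowest weight equals $e$, and
\[
\phi_0(\lambda,\nabla_0)\one=\lambda^{k+1}Y^2 .
\]
Comparing degrees in $n$ gives $\phi_0=\beta_2\xi^2+\beta_1\xi+\beta_0$ with $\beta_i\in\R[\lambda]$. Thus
\[
\beta_2(\lambda^2Y^2+\lambda Y')+\beta_1\lambda Y+\beta_0\one=\lambda^{k+1}Y^2 .
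\]
The elements $Y^2$, $Y$ and $Y'$ are nonzero monomials in $n$ of the distinct degrees $2\delta-2$, $\delta-1$ and $\delta-2$. So $\beta_2=\lambda^{k-1}$, $\beta_1=0$ and $\lambda^kY'=-\beta_0\one$. This forces $\delta=2$ and $Y'\in\R\one$. Then all $p_i$ are quadratic with the same leading coefficient, which is case (2). Hence $\zeta\notin\h_3$.
\end{proof}

\begin{proof}[Proof of the nonlinear case of {\rm(4)}]
Fix $k\in\N$, and take $\g$ of type I with $s=\delta k+1$. For the pattern $p$ we have $\h^0=\R[\lambda,\nabla]p'\sw$ and $\h_2=\nabla\h^0$. The element $\zeta=\lambda^kp'\sw$ lies in $\h^{(k)}$.

Suppose that $\zeta\in\h_2$. Multiplying by $\lambda$, we obtain
\[
\phi(\lambda,\nabla)\one\equiv0\pmod{\lambda^{s+1}},\qquad\phi=\lambda^k\xi-\xi^2\psi,
\]
for some $\psi\in\R[\lambda,\xi]$. The monomial $\lambda^k\xi$ does not cancel, so $\phi\neq0$ and its lowest weight is at most $\delta k+1=s$. This contradicts Lemma \ref{lem:weight}. So $\h^{(k)}\not\subset\h_2$, and $\kappa_d(p)>k$ for every $d$.
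\end{proof}

\subsection{Proof of Theorem \ref{thm:eig}}\

Write $X_\infty$ as an inverse limit of minimal nilsystems $Y_j$. By Theorem \ref{thm:general}(1) and Lemma \ref{lem:inverse}, the maximal equicontinuous factor of $N^p(X)$ is the inverse limit of those of the $N^p(Y_j)$. So every eigenvalue of $N^p(X)$ is an eigenvalue of some $N^p(Y_j)$, and we may assume that $X$ is a nilsystem.

Put $P=m+p$ and take a generic point $g\Gamma$. By Theorems \ref{thm:model} and \ref{thm:nil}(2), there is a horizontal character $\eta$ of $\h$ with $\theta_j=\eta_j(E_g)\bmod1$ for $j=1,2$. We show that $\eta_j$ is a horizontal character of $\g$.

Since $\partial_jP$ does not depend on $m$, for $F\in\fa$ and $z\in\g^0$ we have
\[
\eta_j([F,z])=\eta(\partial_jP\otimes[F,z])=\eta([\nabla_1^F,\partial_jP\otimes z])=0 .
\]
So $\eta_j$ vanishes on $\g_2$, and $\eta_j\circ\log$ is a homomorphism on $\widehat G$.

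Let $\gamma\in\Gamma$ satisfy $\varepsilon(\gamma)=q$, and put $F=q^{-1}\log\gamma$. As $P$ has integer coefficients, $P(\cdot+q\mathbf e_j)-P$ takes values in $q\Z$. By \eqref{eq:exp}, $\exp(q\nabla_j^F)\in\Lambda$. Hence
\[
\eta_j(\log\gamma)=\eta(q\nabla_j^F)\in\Z .
\]
Such elements $\gamma$ generate $\Gamma$, so $\eta_j$ is a horizontal character. Therefore $\theta_j=\eta_j(E_g)=\eta_j(E)\bmod1$ is an eigenvalue of $X$.

A minimal equicontinuous system is a factor of another one as soon as its eigenvalues are eigenvalues of the other. This gives the second assertion. Finally, suppose that $p_1=0$ and $p_2=n$, and regard $X_1$ as a compact abelian group. Then
\[
w\mapsto\big(\pi_1(w(1,0)),\ \pi_1(w(2,0))-\pi_1(w(1,0))\big)
\]
is a factor map from $N^p(X)$ onto $X_1\times X_1$. \qed

\subsection{Proof of Corollary \ref{cor}}\

In both parts we may assume that the $p_i$ are distinct.

(1) Let $B(U)$ be the set of $n$ with $\bigcap_iT^{-p_i(n)}U\neq\emptyset$. Let $U'\neq\emptyset$ be the interior of $\pi_\infty(U)$. By \cite[Theorem A]{GKLMRR}, the set $B(U')\setminus B(U)$ is not piecewise syndetic. Removing such a set from a syndetic set leaves a syndetic set. So it suffices to prove the assertion for $X_\infty$ and $U'$.

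Let $(m,n)\in\Z^2$ act on $Y$ by $S^n$. By Theorem \ref{thm:eig}, this system and the minimal distal system $N^p(X_\infty)$ have no common nonzero eigenvalue. For abelian groups, a minimal distal system and a minimal system with this property have a minimal product \cite{EGS76}. Take $x\in U'$. The open set $\{w:w(i,0)\in U'\text{ for all }i\}$ contains $\omega_x$, so it is nonempty. Hence
\[
\{(m,n):T^{m+p_i(n)}x\in U'\text{ for all }i,\ S^ny\in O\}
\]
is syndetic in $\Z^2$. Its projection to the second coordinate is syndetic in $\Z$ and lies in $B(U')$.

(2) Let $c(n)$ be the integral in the statement. There is $k$ such that replacing every $f_j$ by its conditional expectation on the $k$th Host--Kra factor changes $c(n)$ by a sequence tending to zero in density \cite{L10b}. This factor is an inverse limit of ergodic nilsystems \cite{HK18}. By approximation, we may assume that $X$ is a minimal nilsystem and that the $f_j$ are continuous.

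Put $f(w)=\prod_jf_j(w(j,0))$ for $w\in N^p(X)$. By unique ergodicity of $X$,
\[
c(n)=\lim_{M\to\infty}\frac1M\sum_{m=1}^Mf(\sigma^{(m,n)}\omega_x).
\]
Let $(m,n)$ act on $\T$ by adding $n\theta$, and let $Z$ be the orbit closure of $(\omega_x,0)$ in $N^p(X)\times\T$. It is a minimal nilsystem with a unique invariant measure $\nu$ \cite{L05}. Average over the boxes $[1,M_N]\times[1,N]$, with $M_N$ growing fast enough. This shows that the limit in (2) exists and equals
\[
\int f(w)e^{-2\pi iz}\,d\nu(w,z).
\]
By Theorem \ref{thm:eig}, $(0,\theta)$ is not an eigenvalue of $N^p(X)$. So $Z$ is not a graph over $N^p(X)$, and it contains two points $(w,z)$ and $(w,z+\beta)$ with $\beta\neq0$. By minimality, adding $\beta$ to the second coordinate preserves $Z$, and hence $\nu$. This multiplies the integral by $e^{-2\pi i\beta}\neq1$, so the integral is zero. \qed

\end{document}
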